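\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand\R{{\mathbb R}}
\newcommand\ba{{\mathbf a}}
\newcommand\bb{{\mathbf b}}
\newcommand\bc{{\mathbf c}}
\newcommand\bd{{\mathbf d}}
\newcommand\bg{{\mathbf g}}
\newcommand\cP{{\mathcal P}}
\newcommand\cV{{\mathcal V}}
\newcommand\cM{{\mathcal M}}
\newcommand\cX{{\mathcal X}}
\newcommand\cI{{\mathcal I}}
\newcommand\ep{\varepsilon}
\newcommand\Pyr{{\rm Pyr}}
\newcommand\wt{{\rm wt}}
\newcommand\rec{{\rm rec}}

\begin{document}

\title[Binomial-Eulerian lower bounds]{Binomial-Eulerian lower bounds and lifted inequalities for convex polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}


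\begin{abstract}
The augmented Chow polynomials of a convex polytope reduce, for the simplex, to the binomial-Eulerian polynomials. We prove the conjecture of Faustini, Ferroni and Piazza that their $\gamma$-coefficients are minimized by the simplex, and we show that no other polytope attains the minimum. To do so we write each $\gamma$-coefficient as a sum of Ehrenborg's lifts of toric $g$-numbers, and we prove that the simplex minimizes every such lift. More generally, the simplex minimizes every linear form in the flag numbers that is built from the toric $g$-inequalities and the Billera--Ehrenborg inequalities by duality, convolution and lifting. For polytopes and for these inequalities, this confirms a sharpening conjectured by Ehrenborg in 2005.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In \cite{ShWa}, Shareshian and Wachs study the binomial-Eulerian polynomials
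\begin{equation}\label{BEdef}
\tilde A_n(t)=\sum_{m=0}^n\binom nm t^mA_{n-m}(t),
\end{equation}
where $A_m(t)$ counts the permutations of $m$ letters by descents and $A_0(t)=1$. They prove that
\begin{equation}\label{SWeq}
\tilde A_n(t)=\sum_{k=0}^{\lfloor n/2\rfloor}\tilde\gamma_{n,k}\,t^k(1+t)^{n-2k},
\end{equation}
where $\tilde\gamma_{n,k}$ is the number of permutations of $n$ letters having $k$ descents, no two of them consecutive. (A different description of these coefficients was given earlier in \cite{PRW}.) Their method is to start from a sum over words that is already in $\gamma$-form, to carry out the convolution (\ref{BEdef}) on words, and to collapse the sum over all places at which a fixed word can be cut. Here we relate these polynomials to an extremal problem for convex polytopes.

The sum (\ref{BEdef}) runs over the faces of a simplex, and it has an analog for every $n$-dimensional polytope $P$. Let $g(P,t)$ be the toric $g$-polynomial of $P$, and let $H_P(t)$ be the $h$-polynomial of the barycentric subdivision of its boundary.\footnote{Section~\ref{prelim} reviews the notions used in this introduction.} The {\em left augmented Chow polynomial} of $P$, introduced by Ferroni, Matherne and Vecchi \cite{FMV}, is
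\begin{equation}\label{Gdef}
G_P(t):=\sum_{\emptyset\subseteq F\subseteq P}t^{\dim F+1}g(F,t^{-1})\,H_{P/F}(t),
\end{equation}
where the sum is over all faces. The {\em right augmented Chow polynomial} is $G_{P^*}(t)$, where $P^*$ is the dual polytope. These polynomials are palindromic, so we may write
\[
G_P(t)=\sum_{k=0}^{\lfloor (n+1)/2\rfloor}\gamma_k(P)\,t^k(1+t)^{n+1-2k}.
\]
For the $n$-simplex $\Delta_n$ we have $G_{\Delta_n}(t)=\tilde A_{n+1}(t)$. For a $3$-polytope with $f_0$ vertices and $f_2$ facets,
\begin{equation}\label{dim3}
G_P(t)=(1+t)^4+(3f_0+2f_2-9)\,t(1+t)^2+(f_0+2f_2-7)\,t^2 .
\end{equation}

Faustini, Ferroni and Piazza \cite{FFP} show that $G_P(t)$ is the toric $h$-polynomial of a polytope obtained from the pyramid over $P$ by stellar subdivisions. When $P$ is a simplex, this polytope is the dual stellohedron. They prove that $\gamma_k(P)\ge0$, and they conjecture \cite[Section 1]{FFP} that in each dimension the simplex minimizes every $\gamma$-coefficient of the left and right augmented Chow polynomials. We prove this conjecture in the stronger form
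\begin{equation}\label{intromain}
\gamma_k(P)\ \ge\ \tilde\gamma_{n+1,k}+f_0(P)-n-1\qquad\Big(1\le k\le\frac{n+1}2\Big),
\end{equation}
where $f_0(P)$ is the number of vertices; see Theorem~\ref{mainth}. In particular, equality with the simplex in a single one of these coefficients forces $P$ to be a simplex.

We obtain (\ref{intromain}) from a general result on flag numbers. A linear form in the flag numbers of $n$-polytopes is the same thing as a linear combination $\phi$ of coefficients of the $\bc\bd$-index. Two basic families of inequalities $\phi(P)\ge0$ are available:
\begin{itemize}
\item the coefficients of $g(P,t)$ are nonnegative, by Karu's hard Lefschetz theorem \cite{Ka1};
\item each coefficient of the $\bc\bd$-index is at least as large as for the simplex, by a theorem of Billera and Ehrenborg \cite{BiEh}.
\end{itemize}
Further inequalities are produced from these by duality, by Kalai's convolution \cite{Kal}, and by Ehrenborg's lifting \cite{Eh}. A lifted inequality is usually strict on the simplex. In the closing section of \cite{Eh}, Ehrenborg conjectures that its right side $0$ can be replaced by the value on the simplex. We prove (Theorem~\ref{genth}) that
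\begin{equation}\label{introgen}
\phi(P)\ \ge\ \phi(\Delta_n)
\end{equation}
for every $n$-polytope $P$ and every $\phi$ obtained from the two families by the three operations, applied any number of times and in any order.

For example, write $[w]$ for the coefficient of the word $w$ in the $\bc\bd$-index. Then every $6$-polytope satisfies
\[
[\bd^2\bc^2]-[\bc^2\bd\bc^2]\ge6
\qquad\mbox{and}\qquad
[\bd^3]-[\bd\bc^2\bd]\ge16 .
\]
The lifting theorem gives the lower bound $0$ in both cases. Ehrenborg poses his conjecture for lifts of arbitrary valid inequalities and for Gorenstein* lattices, and we do not settle it in that generality.

The strategy of comparing a polytope with the pyramid over one of its vertex figures comes from \cite{BiEh}, where it is applied to single coefficients. Our main tool is Lee's sweeping recursion for the $\bc\bd$-index \cite{Lee}, which is dual to Stanley's shelling recursion \cite{St2}. We develop two relative versions of it, in each of which a pair of polytopes is swept at once. These allow the comparison to be carried through a lift on the left and then through a lift on the right.

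Section~\ref{prelim} fixes notation and states the results that we quote. In Section~\ref{gammasec} we express $\gamma_k(P)$ in terms of lifts. The sweeping arguments occupy Section~\ref{sweepsec}, and (\ref{intromain}) and (\ref{introgen}) are proved in Section~\ref{minsec}. Section~\ref{remsec} describes the limits of these results.

\section{Preliminaries}\label{prelim}

An {\em $n$-polytope} is a convex polytope of dimension $n$, and the empty polytope has dimension $-1$. For a face $F$ of $P$, the {\em quotient} $P/F$ is a polytope whose face lattice is the interval $[F,P]$. We write $\Pyr(P)$ for the pyramid over $P$.

Let $\ba,\bb$ be noncommuting variables, and let $P$ be an $n$-polytope with $n\ge0$. To a chain of nonempty proper faces of $P$, assign the product $z_0z_1\cdots z_{n-1}$, where $z_i=\bb$ if the chain contains a face of dimension $i$, and $z_i=\ba-\bb$ otherwise. Let $\Psi(P)$ be the sum of these products over all chains, including the empty one. By a theorem of Fine, Bayer and Klapper \cite{BaKl}, $\Psi(P)$ is a polynomial in
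\[
\bc:=\ba+\bb\qquad\mbox{and}\qquad \bd:=\ba\bb+\bb\ba,
\]
called the {\em $\bc\bd$-index}. A {\em word} will always mean a monomial in $\bc$ and $\bd$, which have degrees $1$ and $2$. In $\Psi(P)$ the coefficient of $\bc^n$ is $1$, and for $n\ge2$ the coefficient of $\bd\bc^{n-2}$ is $f_0(P)-2$. If $z\mapsto z^*$ denotes reversal of words, then $\Psi(P^*)=\Psi(P)^*$. The polynomial $H_P(t)$ is the image of $\Psi(P)$ under the algebra map $H$ given by
\[
H(\bc)=1+t,\qquad H(\bd)=2t .
\]
We put $H_\emptyset(t):=1$ and $\Psi(\emptyset):=0$.

Ehrenborg and Readdy \cite{EhRe} show that
\begin{equation}\label{coprod}
D\,\Psi(P)=\sum_{\emptyset\subsetneq F\subsetneq P}\Psi(F)\otimes\Psi(P/F),
\end{equation}
where $D$ is the linear map determined by $D(1)=0$ and
\begin{equation}\label{Drec}
\begin{aligned}
D(w\bc)&=D(w)(1\otimes\bc)+2\,w\otimes1,\\
D(w\bd)&=D(w)(1\otimes\bd)+w\bc\otimes1+w\otimes\bc .
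\end{aligned}
\end{equation}
We use the notation $D(w)=\sum w_{(1)}\otimes w_{(2)}$.

Declare the words to be orthonormal. A homogeneous $\bc\bd$-polynomial $\phi$ of degree $n$ then defines a linear form on the $\bc\bd$-polynomials of degree $n$, and we write $\phi(P):=\langle\phi,\Psi(P)\rangle$.

\begin{defn}
Let $\phi$ and $\psi$ be homogeneous $\bc\bd$-polynomials.
\begin{itemize}
\item A {\em lift} of $\phi$ is a product $u\phi w$, where $u$ is a word that does not end with $\bc$ and $w$ is a word that does not begin with $\bc$. Either word may be empty.
\item The {\em convolution} $\phi*\psi$ is defined by $\langle\phi*\psi,z\rangle=\langle\phi\otimes\psi,Dz\rangle$.
\end{itemize}
\end{defn}

By (\ref{coprod}),
\begin{equation}\label{conv}
(\phi*\psi)(P)=\sum_{\dim F=\deg\phi}\phi(F)\,\psi(P/F).
\end{equation}
For words $x,y$, equation (\ref{Drec}) gives $x*y=2x\bc y+x'\bd y+x\bd y'$. Here the second term is present only if $x=x'\bc$, and the third only if $y=\bc y'$. Hence, for $u$ and $w$ as in the definition of a lift,
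\begin{equation}\label{liftconv}
u(\phi*\psi)w=(u\phi)*(\psi w).
\end{equation}

The {\em toric $g$-polynomial} $g(P,t)=\sum_i g_i(P)t^i$ is defined by $g(\emptyset,t)=1$ and, for an $n$-polytope with $n\ge0$, by the conditions $\deg g(P,t)\le n/2$ and
\begin{equation}\label{gdef}
t^{n+1}g(P,t^{-1})=\sum_{\emptyset\subseteq F\subseteq P}g(F,t)\,(t-1)^{n-\dim F}.
\end{equation}
It is well known that $g(\Pyr(P),t)=g(P,t)$, and that $g_1(P)=f_0(P)-n-1$. For an interval $[x,y]$ in the face lattice of a polytope, we write $g^*(x,y)$ for the $g$-polynomial of the polytope whose face lattice is the opposite of $[x,y]$.

\begin{thm}\label{gpos}
Let $P$ be a polytope. Then, for all $i$,
\begin{enumerate}
\item {\rm(Karu \cite{Ka1})} $g_i(P)\ge0$;
\item {\rm(Braden and MacPherson \cite{BrMa}; see \cite{Br} for the nonrational case)} $g_i(P)\ge g_i(F)$ for every face $F$ of $P$.
\end{enumerate}
\end{thm}

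We will also meet unbounded polyhedra. A polyhedron $U$ is {\em pointed} if it has a vertex. Its recession cone is denoted by $\rec(U)$, and its projective closure $\bar U$ is a polytope. The face lattice of $\bar U$ consists of the nonempty faces $F$ of $U$, of rank $\dim F+1$, and the faces $A$ of the cone $\rec(U)$, of rank $\dim A$. The face $A=\{0\}$ is the minimum, and $A\le F$ if and only if $A\subseteq\rec(F)$.

Let $U$ and $U'$ be pointed $n$-dimensional polyhedra in $\R^n$, and suppose that the normal fan of $U'$ subdivides that of $U$. For a nonempty face $F'$ of $U'$, choose a linear function that is maximized on $U'$ exactly at $F'$, and let $\pi(F')$ be the face of $U$ on which it is maximized. Then $\rec(\pi(F'))=\rec(F')$. Stanley's {\em local $h$-polynomials} $l_E(t)$ \cite{St1}, indexed by the nonempty faces $E$ of $U$, are determined by the equations
\begin{equation}\label{localh}
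\sum_{\pi(F')=F}(t-1)^{\dim F'-\dim F}g^*(F',U')=\sum_{E\supseteq F}g^*(F,E)\,l_E(t),
\end{equation}
one for each nonempty face $F$ of $U$. Note that $l_U(t)=1$.

The left side of (\ref{localh}) is the intersection Poincar\'e polynomial of the subdivided normal cone of $F$. So the $l_E(t)$ are the multiplicities in the decomposition theorem for fans \cite{BBFK,BrLu}. The support function of $U'$ is strictly convex on its normal fan, and Karu's relative hard Lefschetz theorem gives the following. For rational fans, see also \cite{St1,KaSt}.

\begin{thm}[Karu \cite{Ka2}]\label{RHL}
Each $l_E(t)$ has nonnegative coefficients and is palindromic and unimodal, with center $(n-\dim E)/2$. Equivalently,
\[
l_E(t)=\sum_{0\le 2i\le n-\dim E}a_{E,i}\,t^i\,(1+t+\dots+t^{\,n-\dim E-2i})
\]
with all $a_{E,i}\ge0$.
\end{thm}

\section{A $\gamma$-expansion of augmented Chow polynomials}\label{gammasec}

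In this section we carry out the convolution (\ref{Gdef}) on words, as is done for (\ref{BEdef}) in \cite[Section 3]{ShWa}. A $\bc\bd$-index formula for augmented Chow polynomials, and the idea of combining one with Ehrenborg's inequalities, are due to Faustini, Ferroni and Piazza \cite{FFP}. We give a direct derivation of the version that we need.

For each word $w$ of degree $m$, define a polynomial $g(w)=\sum_ig_i(w)t^i$ by $g(1)=1$ and
\begin{equation}\label{grec}
g(w\bc)=(1-t)g(w)+M(w),\qquad g(w\bd)=M(w).
\end{equation}
Here $M(w):=g_{m/2}(w)\,t^{m/2+1}$ if $m$ is even, and $M(w):=0$ if $m$ is odd. By induction, $\deg g(w)\le m/2$. The reversed polynomials $\bar g(w):=\sum_i g_i(w)t^{m+1-i}$ satisfy
\begin{equation}\label{gbarrec}
\bar g(w\bc)=(t-1)\bar g(w)+M(w),\qquad \bar g(w\bd)=tM(w).
\end{equation}
We extend $g$ and $\bar g$ linearly.

\begin{lem}[Bayer and Ehrenborg \cite{BaEh}]\label{glem}
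For every nonempty polytope $P$, we have $g(\Psi(P))=g(P,t)$.
\end{lem}

\begin{proof}
Put $\kappa(\bc^m):=(t-1)^{m+1}$, and put $\kappa(w):=0$ for all other words $w$. Let
\[
T(w):=\kappa(w)+\sum g(w_{(1)})\kappa(w_{(2)}).
\]
Then $T(1)=t-1$, and (\ref{Drec}) gives
\begin{align*}
T(w\bc)&=(t-1)\big(T(w)+2g(w)\big),\\
T(w\bd)&=(t-1)g(w\bc)+(t-1)^2g(w)=(t-1)M(w).
\end{align*}
By (\ref{grec}), (\ref{gbarrec}) and induction, $T=\bar g-g$. Apply this identity to $\Psi(P)$. By (\ref{coprod}), the result is the defining equation (\ref{gdef}).
\end{proof}

For $0\le i\le m/2$, let
\[
\bg^m_i:=\sum_{\deg w=m}g_i(w)\,w,
\]
so that $\bg_i^m(P)=g_i(P)$ for every $m$-polytope $P$. For example, $\bg^m_0=\bc^m$ and $\bg^2_1=\bd-\bc^2$. Let $W_{m,j}$ be the set of words of degree $m$ containing exactly $j$ letters $\bd$. Let $W'_{m,j}$ be the set of nonempty words of degree $m$ containing exactly $j$ letters $\bd$ after the first letter.

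\begin{thm}\label{gammath}
Let
\begin{equation}\label{Gammadef}
\Gamma_{n,k}:=2^k\sum_{w\in W_{n,k}}w\ +\sum_{i+j=k-1}2^j\sum_{w\in W'_{n-2i,j}}\bg_i^{2i}\,w .
\end{equation}
Then $\gamma_k(P)=\Gamma_{n,k}(P)$ for every $n$-polytope $P$.
\end{thm}

\begin{proof}
For a word $w$, let
\[
G(w):=H(w)+\bar g(w)+\sum\bar g(w_{(1)})H(w_{(2)}).
\]
By Lemma~\ref{glem} and (\ref{coprod}), the linear extension of $G$ takes $\Psi(P)$ to $G_P(t)$. We have $G(1)=1+t$. From (\ref{Drec}) and (\ref{gbarrec}) we get
\begin{align*}
G(w\bc)&=(1+t)\big(G(w)-\bar g(w)\big)+\bar g(w\bc)+2\bar g(w)\\
&=(1+t)G(w)+M(w),\\
G(w\bd)&=2t\big(G(w)-\bar g(w)\big)+\bar g(w\bd)+\bar g(w\bc)+(1+t)\bar g(w)\\
&=2t\,G(w)+(1+t)M(w).
\end{align*}
Thus $\bar g(w)$ cancels at every step, and
\[
G(w)=(1+t)H(w)+\sum_{w=x\bc y}M(x)H(y)+(1+t)\sum_{w=x\bd y}M(x)H(y).
\]

Let $\deg w=n$. If $w\in W_{n,k}$, then the first term is $2^kt^k(1+t)^{n+1-2k}$. In the two sums only prefixes $x$ of even degree $2i$ contribute. If the suffix $y$ has $j$ letters $\bd$, then the corresponding term of either sum is
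\[
2^jg_i(x)\,t^k(1+t)^{n+1-2k},\qquad\mbox{where }k=i+j+1 .
\]
Hence the coefficient of $t^k(1+t)^{n+1-2k}$ in $G(w)$ is $\langle\Gamma_{n,k},w\rangle$.
\end{proof}

The words $w$ in (\ref{Gammadef}) may begin with $\bc$, so the summands need not be lifts. This is easily repaired; compare \cite{Eh}.

\begin{cor}\label{liftcor}
The form $\Gamma_{n,k}$ is a nonnegative integer combination of lifts $\bg^m_iw$. The combination can be chosen so that it includes $\bd\bc^{n-2}$ when $k=1$ and $n\ge2$, and so that it includes $\bg_1^n$ when $2\le k\le(n+1)/2$.
\end{cor}

\begin{proof}
For $i\le m/2$ we have
\begin{equation}\label{gc}
\bg^m_i\,\bc=\bg^{m+1}_0+\bg^{m+1}_1+\dots+\bg^{m+1}_i .
\end{equation}
Indeed, by (\ref{grec}) the right side takes the value $g_i(x)$ on a word $x\bc$ of degree $m+1$, and it vanishes on words that end with $\bd$.

Regard the words in the first sum of (\ref{Gammadef}) as $\bg_0^0w$. In every summand, use (\ref{gc}) to absorb the initial letters $\bc$ of $w$. This gives the required combination. The word $\bd\bc^{n-2}$ lies in $W_{n,1}$. For $2\le k\le(n+1)/2$, the second sum contains $\bg_{k-1}^{2k-2}\bc^{n-2k+2}$, whose expansion includes $\bg^n_1$.
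\end{proof}

\section{Sweeping pairs of polytopes}\label{sweepsec}

For a word $u$, let $\partial_u$ be the linear map that sends each word $uw$ to $w$ and sends all words not beginning with $u$ to $0$. Thus $\langle u\phi,z\rangle=\langle\phi,\partial_uz\rangle$. We now introduce three families of cones that are preserved by these maps when $u$ does not end with $\bc$.

\begin{defn}
A {\em parallel deformation} of dimension $n$ is a family
\[
P_\ep=\{x\in\R^n:\ \eta(x)\ge0,\ \ \alpha_i(x)+\ep\beta_i\eta(x)\ge0\ \mbox{ for }1\le i\le N\},
\]
defined for small $\ep\ge0$, in which $P_0$ is bounded, the $\beta_i$ are real numbers, and $\eta,\alpha_1,\dots,\alpha_N$ are affine functions that are simultaneously positive at some point.
\end{defn}

Send the hyperplane $\eta=0$ to infinity. Then $P_\ep$ becomes the projective closure of a pointed polyhedron $U_\ep$ whose defining hyperplanes move parallel to themselves. The cone $\rec(U_\ep)$ does not depend on $\ep$. Each vertex of $U_\ep$ solves $n$ independent equations with constant linear parts, and so it is an affine function of $\ep$. It follows that for small $\ep>0$:
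\begin{itemize}
\item the combinatorial type of $P_\ep$ is constant;
\item each vertex of $P_\ep$ tends to a vertex of $P_0$ as $\ep\to0$;
\item the normal fan of $U_\ep$ subdivides that of $U_0$.
\end{itemize}
From now on $\ep$ is positive and sufficiently small. Intersecting the family with a fixed hyperplane that meets the interior of $P_0$ gives a parallel deformation of dimension $n-1$. A Minkowski sum $P+\ep Q$, with $P$ full-dimensional, is a parallel deformation with $\eta=1$.

\begin{defn}
We define three convex cones of $\bc\bd$-polynomials of degree $n$.
\begin{itemize}
\item $\cP_n$ is generated by the $\Psi(P)$, where $P$ is an $n$-polytope.
\item $\cV_n$ is generated by $\cP_n$ and the differences $\Psi(P)-\Psi(\Pyr(P/v))$, where $v$ is a vertex of an $n$-polytope $P$.
\item $\cM_n$ is generated by $\cP_n$ and the differences $\Psi(P_\ep)-\Psi(P_0)$, where $P_\ep$ is a parallel deformation of dimension $n$.
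\end{itemize}
All three cones are $\{0\}$ for $n<0$.
\end{defn}

\begin{prop}\label{dualprop}
If $z\in\cV_n$, then $z^*\in\cM_n$.
\end{prop}

\begin{proof}
By duality, it is enough to show that $\Psi(P)-\Psi(\Pyr(F))\in\cM_n$ for every facet $F$ of an $n$-polytope $P$. Let $\eta\ge0$ be the inequality defining $F$, and let $p$ be an interior point of $P$. Write the other facet inequalities as $\alpha_i+\beta_i\eta\ge0$ with $\alpha_i(p)=0$. In the resulting parallel deformation, $U_\ep$ is the dilate of $U_1$ about $p$ by the factor $\ep$, and $U_0$ is a translate of $\rec(U_1)$. Hence $P_\ep$ is combinatorially equivalent to $P$, and $P_0$ is the pyramid over $F$ with apex $p$.
\end{proof}

\begin{thm}\label{stable}
Let $\cX$ be one of $\cP$, $\cV$, $\cM$, and let $u$ be a word that does not end with $\bc$. Then
\[
\partial_u\cX_n\subseteq\cX_{n-\deg u}.
\]
Consequently, the elements of $\cX_n$ have nonnegative coefficients.
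\end{thm}

The case $\cX=\cP$ is essentially Ehrenborg's lifting theorem \cite{Eh}, and the sweep that we use for it is Lee's \cite{Lee}. We set it up so that it also handles the other two cases.

For a nonempty face $F$ of an $n$-polytope $P$, let
\[
\wt_P(F):=\begin{cases}(\ba-\bb)^{\dim F}\,\bb\,\Psi(P/F)&\mbox{if }F\ne P,\\ (\ba-\bb)^n&\mbox{if }F=P.\end{cases}
\]
Sorting chains by their smallest face gives $\Psi(P)=\sum_F\wt_P(F)$. Suppose that $F$ has vertices strictly on both sides of a hyperplane $K$. Then $F\cap K$ is a face of $P\cap K$ of dimension $\dim F-1$, with the same quotient, and so
\begin{equation}\label{wtsec}
\wt_P(F)=(\ba-\bb)\,\wt_{P\cap K}(F\cap K).
\end{equation}

We allow at most one vertex $v$ of $P$ to be {\em marked}. Let $B(P)$ be the total weight of the nonempty faces that contain no marked vertex, and let $J(P):=\Psi(P)-B(P)$. If $P$ is unmarked then $J(P)=0$. If $P$ is marked then $J(P)$ depends only on the face lattice of $P/v$.

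A {\em cut} of $P$ is an affine function $\ell$ on its affine span that vanishes at the marked vertex, if there is one, and at no other vertex. Its {\em section} is $S:=P\cap\{\ell=0\}$, with the same marking. Let $\Lambda^+$ and $\Lambda^-$ be the total weights of the faces on which $\ell$ is strictly positive and strictly negative, respectively. By (\ref{wtsec}),
\begin{equation}\label{threeparts}
B(P)=\Lambda^++\Lambda^-+(\ba-\bb)B(S).
\end{equation}
Define
\[
\lambda(P,\ell):=\Lambda^+-\bb\,B(S).
\]
Both $B(S)$ and $\lambda(P,\ell)$ depend only on the face lattice of $P$ and the signs of $\ell$ at the vertices. If all unmarked vertices are negative then $\lambda(P,\ell)=0$. If all are positive then $\lambda(P,\ell)=B(P)$.

To {\em sweep} $P$, choose an affine function $\omega$ that vanishes at the marked vertex and is positive on the rest of $P$. For unmarked $P$ we take $\omega=1$. No three vertices of $P$ are collinear. So after perturbing the cut $\ell$ without changing its signs, we may assume that the numbers $s_x:=\ell(x)/\omega(x)$ are distinct for the unmarked vertices $x$. Now let $s$ decrease from $+\infty$ to $0$. The cut $\ell-s\omega$ makes the vertices positive one at a time, and $\lambda(P,\ell)$ is the sum of the resulting jumps.

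For an unmarked vertex $x$, put $\ell_x:=\ell-s_x\omega$. Realize $P/x$ as $P\cap K$, where the hyperplane $K$ strictly separates $x$ from the other vertices. At the vertex of $P/x$ that lies on an edge $[x,y]$, the sign of $\ell_x$ is the same as at $y$. If $x$ is adjacent to a marked vertex $v$, mark the vertex of $P/x$ that lies on $[x,v]$. Otherwise leave $P/x$ unmarked. In both cases $\ell_x$ is a cut of $P/x$. Let $S_x$ be its section and let $\Lambda_x^\pm$ be its two total weights.

\begin{lem}\label{jump}
Let $n\ge1$. As $s$ decreases through $s_x$, the value $\lambda(P,\ell-s\omega)$ increases by
\[
\bb\,J(P/x)+\bc\,\lambda(P/x,\ell_x)+\bd\,B(S_x).
\]
\end{lem}

\begin{proof}
Only the faces containing $x$ are affected. For such a face $F\ne\{x\}$, the function $\ell_x$ is strictly positive on $F\cap K$ if and only if it is strictly positive at all vertices of $F$ other than $x$. The same holds with ``negative'' in place of ``positive''.

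The faces of the first kind, together with $\{x\}$, become positive. So by (\ref{wtsec}), $\Lambda^+$ increases by $\bb\Psi(P/x)+(\ba-\bb)\Lambda^+_x$. The faces of the first kind stop meeting the section, and those of the second kind start to meet it. So $B(S)$ increases by $\Lambda_x^--\Lambda_x^+$. The jump is therefore
\begin{equation}\label{rawjump}
\bb\,\Psi(P/x)+\ba\,\Lambda_x^+-\bb\,\Lambda_x^- .
\end{equation}
Applying (\ref{threeparts}) to $P/x$ turns this into
\[
\bb\,J(P/x)+\bc\,\Lambda^+_x+\bb(\ba-\bb)B(S_x).
\]
Now substitute $\Lambda_x^+=\lambda(P/x,\ell_x)+\bb B(S_x)$, and use $\bc\bb+\bb(\ba-\bb)=\bd$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{stable}]
Define cones $\cX^\sharp_n$ by
\[
\cX_0^\sharp:=\R_{\ge0},\qquad \cX_n^\sharp:=\bc\,\cX^\sharp_{n-1}+\bd\,\cX_{n-2}\quad(n\ge1).
\]
Then $\partial_{\bc^j\bd}\,\cX_n^\sharp\subseteq\cX_{n-j-2}$ for all $j\ge0$. Since $u$ is a product of words of the form $\bc^j\bd$, it suffices to prove that $\cX_n\subseteq\cX_n^\sharp$. In each of the three cases we prove a statement about all cuts by induction on $n$. The case $n=0$ is trivial each time.

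\smallskip
{\em The case $\cX=\cP$.} We claim that
\begin{equation}\label{claimP}
\lambda(P,\ell)\in\cP_n^\sharp
\end{equation}
for every cut $\ell$ of an unmarked $n$-polytope $P$. Each $S_x$ is empty or an $(n-2)$-polytope, and $J(P/x)=0$. So by Lemma~\ref{jump} and induction, every jump lies in $\cP_n^\sharp$. Taking $\ell=1$ gives $\Psi(P)\in\cP_n^\sharp$.

\smallskip
{\em The case $\cX=\cV$.} Let $P$ be marked at $v$. Let $P^\circ:=P\cap\{\omega\le\delta\}$ for a small $\delta>0$, also marked at $v$. This is a pyramid over $P/v$, and $J(P^\circ)=J(P)$. Hence
\[
B(P)-B(P^\circ)=\Psi(P)-\Psi(\Pyr(P/v)).
\]
Every cut $\ell$ of $P$ is a cut of $P^\circ$. We claim that
\begin{equation}\label{claimV}
\lambda(P,\ell)-\lambda(P^\circ,\ell)\in\cV_n^\sharp .
\end{equation}

Sweep both polytopes with $\ell-s\omega$. If a vertex $x\neq v$ of $P$ is not adjacent to $v$, then $P/x$ is unmarked. Its jump lies in $\cP_n^\sharp\subseteq\cV_n^\sharp$, by Lemma~\ref{jump} and (\ref{claimP}).

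The neighbors $x$ of $v$ correspond bijectively to the unmarked vertices $x^\circ\in[v,x]$ of $P^\circ$, and $s_{x^\circ}=s_x$. Both $P^\circ/x^\circ$ and $(P/x)^\circ$ are pyramids over the quotient of $P$ by the edge $[v,x]$, with the apex marked. In both, the unmarked vertices correspond to the $2$-faces of $P$ containing this edge. In both, the sign of $\ell_x$ at such a vertex is its sign on that $2$-face away from the edge. We may therefore compute the jump at $x^\circ$ from $(P/x)^\circ$. The terms involving $J$ cancel, so the jump at $x$ minus the jump at $x^\circ$ equals
\[
\bc\,\big(\lambda(P/x,\ell_x)-\lambda((P/x)^\circ,\ell_x)\big)+\bd\,\big(B(S_x)-B(S_x^\circ)\big).
\]
The first difference lies in $\cV_{n-1}^\sharp$ by induction. The section $S_x$ is either the marked point alone or a marked $(n-2)$-polytope. So the second difference is zero or a generator of $\cV_{n-2}$. This proves (\ref{claimV}). Taking $\ell=\omega$ gives $B(P)-B(P^\circ)\in\cV_n^\sharp$.

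\smallskip
{\em The case $\cX=\cM$.} Here no vertex is marked. Let $P_\ep$ be a parallel deformation. A cut $\ell$ of $P_0$ is also a cut of $P_\ep$, and we claim that
\begin{equation}\label{claimM}
\lambda(P_\ep,\ell)-\lambda(P_0,\ell)\in\cM_n^\sharp .
\end{equation}

Sweep both polytopes with $\ell-s$. Fix a vertex $x$ of $P_0$ and a separating hyperplane $K$ as above. Let $X$ be the set of vertices of $P_\ep$ that tend to $x$, and put
\[
Q_\ep:=P_\ep\cap K,\qquad S_\ep:=Q_\ep\cap\{\ell_x=0\}.
\]
Then $Q_\ep$ is a parallel deformation of $Q_0=P_0/x$. The family $S_\ep$ is either empty or a parallel deformation of $S_0=S_x$. As $s$ crosses a short fixed interval around $s_x$, the vertices of $P_\ep$ that change sign are exactly those in $X$. We compute the total jump of $P_\ep$ over this interval.

First consider the faces all of whose vertices lie in $X$. They pass from negative to positive. Their total weight is $\lambda(P_\ep,\ell')+\bb\Psi(Q_\ep)$, where $\ell'$ is a cut that vanishes on $K$ and is positive on $X$.

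Any other face $F$ that meets $X$ crosses $K$. The polytope $F\cap K$ is the convex hull of the points $[x',y']\cap K$, where $x'\in X$ and $y'\notin X$ are vertices of $F$. If $y'$ tends to the vertex $y$ of $P_0$, then such a point tends to $[x,y]\cap K$. So $\ell_x$ has the same sign at this point as at $y'$. Consequently $\ell_x$ is strictly positive on $F\cap K$ if and only if it is positive at all vertices of $F$ outside $X$, and likewise for ``negative''.

The derivation of (\ref{rawjump}) now applies with $Q_\ep$ in place of $P/x$, and with the extra term $\lambda(P_\ep,\ell')$. As in Lemma~\ref{jump}, the total jump is
\[
\lambda(P_\ep,\ell')+\bc\,\lambda(Q_\ep,\ell_x)+\bd\,\Psi(S_\ep).
\]
Subtracting the jump of $P_0$ at $x$ leaves
\[
\lambda(P_\ep,\ell')+\bc\,\big(\lambda(Q_\ep,\ell_x)-\lambda(Q_0,\ell_x)\big)+\bd\,\big(\Psi(S_\ep)-\Psi(S_0)\big).
\]
This lies in $\cM_n^\sharp$ by (\ref{claimP}) and induction, which proves (\ref{claimM}). Taking $\ell=1$ gives $\Psi(P_\ep)-\Psi(P_0)\in\cM_n^\sharp$.

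\smallskip
For the last assertion, write a given word as $u\bc^m$, where $u$ does not end with $\bc$. The coefficient of $\bc^m$ in each generator of $\cX_m$ is $0$ or $1$.
\end{proof}

\section{Minimality of the simplex}\label{minsec}

It remains to check that the dual toric $g$-numbers are nonnegative on the cones $\cM_n$. For bounded polyhedra the next result is a familiar consequence of Stanley's locality formula \cite{St1} and Theorem~\ref{RHL}. We need it for unbounded polyhedra as well.

\begin{prop}\label{gmono}
For every parallel deformation and every $i$, we have $g_i(P_\ep^*)\ge g_i(P_0^*)$. Consequently $(\bg_i^n)^*$ is nonnegative on $\cM_n$.
\end{prop}

\begin{proof}
Let $Y$ be a pointed polyhedron. For a face $A$ of $\rec(Y)$, put
\[
p_Y(A):=g^*(A,\bar Y),\qquad
q_Y(A):=\sum_{F:\ \rec(F)\supseteq A}(t-1)^{\dim F-\dim A}g^*(F,Y),
\]
where $F$ runs over nonempty faces of $Y$. Let $r:=\dim Y+1-\dim A$. Applying (\ref{gdef}) to the opposite of the interval $[A,\bar Y]$ gives
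\begin{equation}\label{prec}
t^{r}\,p_Y(A)\big|_{t\mapsto1/t}=\sum_{A'\supseteq A}(t-1)^{\dim A'-\dim A}\,p_Y(A')+(t-1)\,q_Y(A),
\end{equation}
where $A'$ runs over faces of $\rec(Y)$. Also $\deg p_Y(A)<r/2$. By downward induction on $A$, these conditions determine $p_Y$ from $q_Y$.

Now let $U:=U_0$ and $U':=U_\ep$. These have the same recession cone, and $A$ will range over its faces. For each nonempty face $E$ of $U$, the cone $\rec(E)$ is a face of $\rec(U)$. If $\rec(Y)=\rec(E)$, we set $p_Y(A):=0$ and $q_Y(A):=0$ whenever $A\not\subseteq\rec(E)$. Equation (\ref{prec}) then holds trivially for these $A$. Since $\pi$ preserves recession cones, (\ref{localh}) gives
\[
q_{U'}(A)=\sum_E l_E(t)\,q_E(A).
\]

The nonempty faces of $E\times\Delta_k$ are the products $F\times T$ of nonempty faces. Since $g$ is invariant under taking pyramids, $g^*(F\times T,E\times\Delta_k)=g^*(F,E)$. Moreover $\sum_T(t-1)^{\dim T}=1+t+\dots+t^k$. Thus
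\[
q_{E\times\Delta_k}(A)=(1+t+\dots+t^k)\,q_E(A).
\]
Put $Y_{E,i}:=E\times\Delta_{n-\dim E-2i}$, which has dimension $n-2i$. Theorem~\ref{RHL} now yields
\[
q_{U'}(A)=\sum_{E,i}a_{E,i}\,t^i\,q_{Y_{E,i}}(A).
\]

Multiply (\ref{prec}) for $Y_{E,i}$ by $t^i$. We find that the pair $t^ip_{Y_{E,i}}$, $t^iq_{Y_{E,i}}$ satisfies (\ref{prec}) and the degree bound with $r=n+1-\dim A$. By linearity and uniqueness,
\[
p_{U'}(A)=\sum_{E,i}a_{E,i}\,t^i\,p_{Y_{E,i}}(A).
\]
Take $A=\{0\}$. The left side is $g(P_\ep^*,t)$, and the term with $E=U$ is $g(P_0^*,t)$. Every other term has nonnegative coefficients, by Theorem~\ref{gpos}(1). The same theorem shows that $(\bg_i^n)^*$ is nonnegative on $\cP_n$, which gives the consequence.
\end{proof}

\begin{thm}\label{liftth}
Let $\phi$ be a homogeneous $\bc\bd$-polynomial of degree $m$ such that $\phi^*$ is nonnegative on $\cM_m$. Let $\psi$ be a lift of $\phi$, of degree $n$. Then, for every $n$-polytope $P$ and every vertex $v$ of $P$,
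\[
\psi(P)\ \ge\ \psi(\Pyr(P/v))\ \ge\ \psi(\Delta_n)\ \ge\ 0 .
\]
In particular, this holds for every lift of $\bg_i^m$.
\end{thm}

\begin{proof}
Write $\psi=u\phi w$, and let $z\in\cV_n$. By Theorem~\ref{stable}, $\partial_uz$ lies in $\cV_{n-\deg u}$. By Proposition~\ref{dualprop}, its reverse lies in $\cM_{n-\deg u}$. The word $w^*$ does not end with $\bc$, so Theorem~\ref{stable} applies again and gives
\[
\langle\psi,z\rangle=\big\langle\phi^*,\ \partial_{w^*}\big((\partial_uz)^*\big)\big\rangle\ge0 .
\]
Thus $\psi$ is nonnegative on $\cV_n$. This proves the first and last inequalities.

For the middle one we iterate the first. Suppose that $R=\Pyr^k(Q)$ is a $k$-fold pyramid and that $x$ is a vertex of $Q$. Then $\Pyr(R/x)$ is combinatorially equivalent to $\Pyr^{k+1}(Q/x)$. So, starting from $\Pyr(P/v)$, we reach $\Delta_n$ in finitely many steps, none of which increases $\psi$. The final assertion follows from Proposition~\ref{gmono}.
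\end{proof}

We can now prove the conjecture of Faustini, Ferroni and Piazza.

\begin{thm}\label{mainth}
Let $P$ be an $n$-polytope and let $1\le k\le(n+1)/2$. Then
\[
\gamma_k(P)\ \ge\ \tilde\gamma_{n+1,k}+f_0(P)-n-1 .
\]
Consequently the simplex minimizes every $\gamma$-coefficient of the left and right augmented Chow polynomials, and for $1\le k\le(n+1)/2$ it is the only minimizer.
\end{thm}

\begin{proof}
The case $n=1$ is trivial, so let $n\ge2$. By Theorem~\ref{gammath} and (\ref{SWeq}),
\[
\gamma_k(P)-\tilde\gamma_{n+1,k}=\Gamma_{n,k}(P)-\Gamma_{n,k}(\Delta_n).
\]
Expand $\Gamma_{n,k}$ as in Corollary~\ref{liftcor}. By Theorem~\ref{liftth}, each lift in the expansion contributes a nonnegative amount to this difference. One of these lifts is $\bd\bc^{n-2}$ or $\bg_1^n$, and either contributes $f_0(P)-n-1$.

The constant terms satisfy $\gamma_0(P)=1$. For the right augmented Chow polynomial, replace $P$ by $P^*$.
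\end{proof}

The same argument compares polytopes other than the simplex.

\begin{cor}
Let $P$ be an $n$-polytope in $\R^n$, with $n\ge1$, and let $k\ge0$.
\begin{enumerate}
\item If $Q$ is a vertex figure or a facet of $P$, then $\gamma_k(P)\ge\gamma_k(\Pyr(Q))$.
\item If $Q$ is any nonempty polytope in $\R^n$, then $\gamma_k((P+Q)^*)\ge\gamma_k(P^*)$.
\end{enumerate}
\end{cor}

\begin{proof}
For vertex figures, use Corollary~\ref{liftcor} and Theorem~\ref{liftth}.

The form $\Gamma_{n,k}^*$ is a nonnegative combination of forms $u(\bg_i^m)^*$, where $u$ does not end with $\bc$. Now $(\bg_i^m)^*$ is nonnegative on $\cV_m$ by Theorem~\ref{gpos}, and on $\cM_m$ by Proposition~\ref{gmono}. So by Theorem~\ref{stable}, $\Gamma_{n,k}^*$ is nonnegative on $\cV_n$ and on $\cM_n$. The first of these statements, applied to $P^*$, is the case of facets. The second, applied to $P+\ep Q$, is (2).
\end{proof}

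Finally we prove (\ref{introgen}). Let $\cI$ be the smallest set of homogeneous $\bc\bd$-polynomials that
\begin{itemize}
\item contains all the toric forms $\bg^m_i$;
\item contains the Billera--Ehrenborg forms $w-w(\Delta_m)\,\bc^m$, for all words $w$ of degree $m$;
\item is closed under reversal, convolution, lifting, and nonnegative linear combinations of elements of equal degree.
\end{itemize}

\begin{thm}\label{genth}
If $\phi\in\cI$ has degree $n$, then $\phi(P)\ge\phi(\Delta_n)\ge0$ for every $n$-polytope $P$.
\end{thm}

\begin{proof}
Both kinds of generator satisfy the hypothesis of Theorem~\ref{liftth}. For $\bg_i^m$ this is Proposition~\ref{gmono}. Let $\phi=w-w(\Delta_m)\bc^m$. Every word is a lift of some $\bg_0^r=\bc^r$, so $\phi^*$ is nonnegative on $\cP_m$ by Theorem~\ref{liftth}. (This is the theorem of \cite{BiEh}.) In a difference $\Psi(P_\ep)-\Psi(P_0)$ the coefficient of $\bc^m$ is $0$, and all coefficients are nonnegative by Theorem~\ref{stable}. So $\phi^*$ is nonnegative on such differences too.

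Call a form {\em basic} if it is a lift of a generator or the reverse of such a lift. Basic forms satisfy the conclusion, by Theorem~\ref{liftth} and duality. Lifts and reverses of basic forms are basic, and $(\phi*\psi)^*=\psi^**\phi^*$. Together with (\ref{liftconv}), this shows that every element of $\cI$ is a nonnegative combination of iterated convolutions of basic forms.

It remains to show that the conclusion passes to convolutions. Suppose that it holds for $\phi$ and $\psi$, of degrees $m$ and $n-m-1$. An $n$-polytope has at least $\binom{n+1}{m+1}$ faces of dimension $m$. So by (\ref{conv}),
\[
(\phi*\psi)(P)\ \ge\ \binom{n+1}{m+1}\phi(\Delta_m)\,\psi(\Delta_{n-m-1})\ =\ (\phi*\psi)(\Delta_n)\ \ge\ 0. \qedhere
\]
\end{proof}

The two examples in the introduction are the lifts $\bg_1^2\,\bd\bc^2$ and $\bd\,\bg_1^2\,\bd$. In $\Psi(\Delta_6)$, the words $\bd^2\bc^2$, $\bc^2\bd\bc^2$, $\bd^3$ and $\bd\bc^2\bd$ have coefficients $25$, $19$, $34$ and $18$, respectively.

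\section{Remarks on lattices and flag $h$-numbers}\label{remsec}

Theorem~\ref{mainth} does not extend to Gorenstein* posets, since even $\gamma$-positivity fails there \cite{FFP}. This is visible in Theorem~\ref{gammath}. The $2$-sphere with two cells in each dimension has $\bc\bd$-index $\bc^3$, and $\langle\Gamma_{3,2},\bc^3\rangle=-1$. For Gorenstein* {\em lattices}, Ehrenborg and Karu \cite{EhKa} prove that the simplex minimizes each coefficient of the $\bc\bd$-index. Their proof rests on a monotonicity theorem for subdivisions, which is closely related to the last assertion of Theorem~\ref{stable}. We do not know whether Theorems~\ref{mainth} and~\ref{genth} hold for such lattices. Our proofs use convexity, both in the sweeps and through hard Lefschetz.

Even for polytopes, our method does not reach lifts of arbitrary valid inequalities, because the comparison with pyramids can fail. The form $\bg_1^2*1$ adds up the number of sides minus $3$ over the facets of a $3$-polytope. It is $0$ on the bipyramid over a triangle, but it is $1$ on the pyramid over a quadrilateral vertex figure of that bipyramid. This is why convolutions were treated separately in the proof of Theorem~\ref{genth}.

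We end with a possible refinement of Theorem~\ref{mainth}. For $S\subseteq\{0,\dots,n-1\}$, let $\beta_P(S)$ be the coefficient in $\Psi(P)$ of the monomial in $\ba$ and $\bb$ that has $\bb$ exactly in the positions $S$. One may ask whether
\[
\gamma_k(P)\ \ge\ \sum_S\beta_P(S),
\]
where $S$ runs over the $k$-subsets that contain no two consecutive integers. For the simplex equality holds, and it is the formula (\ref{SWeq}) of Shareshian and Wachs. For $n=3$ and $k=1,2$, equation (\ref{dim3}) shows that the two sides differ by $f_0-4$ and $f_2-4$, respectively. We leave the general case open.

\end{document}
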